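\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\bm{a}}
\newcommand{\be}{\bm{e}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Linear relations on $t$-modules]{A short proof that linear relations on $t$-modules are computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
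Over a number field, Masser bounded the generators of the group of relations among finitely many points of a commutative algebraic group. Over a global function field, Chen, Huang, and Namoijam recently showed that the relations among finitely many points of any $t$-module are given by an explicit linear system over $\FF_q[t]$ of degree at most one. We give a short proof of their theorem. Their non-commutative LU decomposition, and the induction built on it, are replaced by the fact that the ranks of the twisted powers of a matrix stop decreasing.
\end{abstract}

\maketitle

\section{Introduction}

The multiplicative relations among finitely many non-zero rational numbers are easy to find: prime factorization turns them into the integer solutions of a linear system. For points on other commutative algebraic groups over number fields, such as elliptic curves, more is needed. Masser \cite{Mas88} used heights and the geometry of numbers to show that the relations are generated by vectors of controlled size. This note concerns the corresponding question in positive characteristic, where $\mathbb{Z}$ is replaced by $\FF_q[t]$ and the algebraic group by a $t$-module in the sense of Anderson \cite{And86}.

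\subsection{Main Result}
Let $L$ be a finite extension of $K=\FF_q(\theta)$, and let $E=(\mathbb{G}_a^d,\phi)$ be a $t$-module over $L$ (see \S\ref{SS:tmodules}). The \emph{relation module} of points $P_1,\dots,P_\ell\in E(L)=L^d$ is
\[
\cR:=\{(a_1,\dots,a_\ell)^\tr\in\FF_q[t]^\ell\mid\phi_{a_1}(P_1)+\cdots+\phi_{a_\ell}(P_\ell)=0\}.
\]
Denis \cite{Den92} obtained bounds of Masser's type for Drinfeld modules and certain other $t$-modules. Building on a thesis of Ho, Chen \cite{Che23} described $\cR$ by a linear system over $\FF_q[t]$ when $E$ is a Drinfeld module, and Chen and Harada \cite{CH25} treated tensor powers of the Carlitz module. The general case is due to Chen, Huang, and Namoijam. Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Thm.~1.1.3]{CHN26}}]\label{Thm:Main}
From any $t$-module $E$ over $L$ and any $P_1,\dots,P_\ell\in E(L)$, one can explicitly compute integers $m\geq0$, $n\geq\ell$ and a matrix $\BB\in\Mat_{m\times n}(\FF_q[t])$ with $\deg_t(\BB)\leq1$, such that the last $\ell$ coordinates define a surjective $\FF_q[t]$-linear map
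\[
\Ker(\BB):=\{\bm{y}\in\FF_q[t]^n\mid\BB\bm{y}=0\}\longrightarrow\cR.
\]
This map is in fact an isomorphism. Consequently, $\cR$ can be determined by an algorithm.
\end{theorem}

\subsection{Strategy and Organization}
We keep the first and last steps of \cite{CHN26}, both of which appear for Drinfeld modules in \cite{Che23}. The first step identifies relations with polynomial solutions $\bx$ of
\[
(\phi_t-t)\bx=a_1P_1+\cdots+a_\ell P_\ell.
\]
The last step obtains $\BB$ by comparing coefficients, once the poles of $\bx$ have been bounded independently of the $a_i$. The difficulty lies in this bound. The leading coefficient of $\phi_t$ may be a singular matrix, so the term with the highest Frobenius twist of $\bx$ need not dominate the others.

In \cite[\S\S3.2--3.3]{CHN26}, the bound is reached through nine lemmas. The constant term of $\phi_t$ is put in Jordan form, the operator $\phi_t-t$ is triangularized over the non-commutative ring $L[t,\tau]$, and the coordinates of $\bx$ are then estimated one at a time. We rewrite the equation instead as a first order system $\bz=M\bz^{(1)}$ over the field $L(t)$, where $\bz^{(1)}$ is the Frobenius twist of $\bz$. Although $M$ may be singular, a comparison of ranks gives a matrix $N$ such that every solution satisfies $\bz^{(1)}=N\bz$. Twisting multiplies valuations by $q$, so the poles of $N$ bound those of $\bz$.

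The ingredients are classical. The stabilization of ranks is the argument behind Fitting's lemma, and discarding the nilpotent part of a Frobenius-linear map is a basic idea in the theory of crystals \cite{BP09}. The valuation estimate is a first order matrix version of the scalar estimates in \cite{Che23} and \cite[Lem.~3.3.3]{CHN26}; for Mahler equations, compare \cite[\S2.2]{CDDM18}. What we contribute is the observation that together they make triangularization unnecessary.

Section~2 fixes notation, and Section~3 contains the proof of Theorem~\ref{Thm:Main}. Section~4, on which the proof does not depend, summarizes the algorithm, works out an example, and bounds $n$ in terms of the input.

\section{Notation and Preliminaries}

\begin{center}
\begin{tabular}{l@{\quad$=$\quad}l}
$\FF_q$ & the field with $q$ elements.\\
$K$ & $\FF_q(\theta)$, with $\theta$ a variable.\\
$L$ & a finite extension of $K$.\\
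$L(t)$ & the field of rational functions over $L$ in a new variable $t$.\\
$V[t]$ & the polynomials in $t$ with coefficients in an $\FF_q$-space $V$.
\end{tabular}
\end{center}
\medskip

Vectors are columns. An $\FF_q$-basis of $V$ is also an $\FF_q[t]$-basis of $V[t]$. For $j\geq0$, the \emph{twist} $f\mapsto f^{(j)}$ is the field endomorphism of $L(t)$ that fixes $t$ and raises elements of $L$ to the power $q^j$. It fixes $\FF_q[t]$ pointwise. We twist matrices entry by entry. This preserves rank, since a minor vanishes if and only if its twist does.

\subsection{Anderson \texorpdfstring{$t$}{t}-modules}\label{SS:tmodules}
Let $L[\tau]$ be the twisted polynomial ring with $\tau\alpha=\alpha^q\tau$ for $\alpha\in L$. A $t$-module $E=(\mathbb{G}_a^d,\phi)$ over $L$ is given by an operator
\[
\phi_t=A_0+A_1\tau+\cdots+A_r\tau^r,\qquad A_j\in\Mat_{d\times d}(L),
\]
with $A_0-\theta\Id_d$ nilpotent. For $a\in\FF_q[t]$ one puts $\phi_a:=a(\phi_t)$. We allow $A_r=0$, so we may assume $r\geq1$. The formula $\phi_t\bx:=\sum_jA_j\bx^{(j)}$ defines an operator on $L[t]^d$ that commutes with multiplication by $\FF_q[t]$. Its restriction to $L^d$ is the action of $t$ on $E(L)$.

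\subsection{Valuations and divisors}
Let $v$ be a place of $L$, with normalized valuation $\ord_v$. For $f\in L[t]$, let $\ord_v(f)$ be the least valuation of a coefficient of $f$. By Gauss's lemma this extends to a valuation of $L(t)$, and each non-zero element has valuation $0$ at all but finitely many $v$. For a vector or matrix over $L(t)$, we take the minimum over the entries. Then
\begin{equation}\label{Eq:Valuation}
\ord_v(XY)\geq\ord_v(X)+\ord_v(Y),\qquad\ord_v(X^{(1)})=q\ord_v(X).
\end{equation}

The Riemann--Roch space of a divisor $D=\sum_vn_v\cdot(v)$ of $L$ is
\[
\cL(D):=\{f\in L\mid\ord_v(f)\geq-n_v\text{ for all }v\}.
\]
It has finite dimension over $\FF_q$. As in \cite{CHN26}, we use the standard fact that the divisor of an element of $L^\times$ and a basis of $\cL(D)$ can be computed; see \cite{Hes02}.

\section{Linear relations among points on \texorpdfstring{$t$}{t}-modules}

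Fix $E$ and $P_1,\dots,P_\ell$, and let $P\in\Mat_{d\times\ell}(L)$ be the matrix with columns $P_1,\dots,P_\ell$.

\subsection{Polynomial solutions and the relation module}
We begin by reproving the reduction of \cite[Thm.~1.2.1]{CHN26}. No independence assumption on the points is needed.

\begin{lemma}\label{Lem:Reduction}
A vector $\ba=(a_1,\dots,a_\ell)^\tr\in\FF_q[t]^\ell$ lies in $\cR$ if and only if there is $\bx\in L[t]^d$ with
\begin{equation}\label{Eq:Difference}
(\phi_t-t)\bx=P\ba.
\end{equation}
Such an $\bx$ is unique.
\end{lemma}

\begin{proof}
If $\bx\neq0$, then $(\phi_t-t)\bx$ has degree $\deg_t(\bx)+1$ in $t$. Hence $\phi_t-t$ is injective on $L[t]^d$, and its image meets $L^d$ only in $0$. Since $\phi_t$ and $t$ commute, $\phi_t-t$ divides each operator $a_i(\phi_t)-a_i(t)$. Thus $P\ba=\sum_ia_iP_i$ is congruent to $\sum_i\phi_{a_i}(P_i)\in L^d$ modulo the image. It therefore lies in the image exactly when $\sum_i\phi_{a_i}(P_i)=0$.
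\end{proof}

\subsection{Poles of solutions of Frobenius difference equations}
The goal of this subsection is the following bound, which corresponds to \cite[Thm.~3.3.1]{CHN26}.

\begin{theorem}\label{Thm:Poles}
One can compute an effective divisor $D$ of $L$ such that every solution $(\bx,\ba)\in L[t]^d\times\FF_q[t]^\ell$ of \eqref{Eq:Difference} has $\bx\in\cL(D)^d[t]$.
\end{theorem}

We need one lemma. If the matrix $M$ in it is invertible, the construction gives $N=M^{-1}$.

\begin{lemma}\label{Lem:Reverse}
Given $M\in\Mat_{s\times s}(L(t))$, one can compute $N\in\Mat_{s\times s}(L(t))$ such that every $\bz\in L(t)^s$ with $\bz=M\bz^{(1)}$ satisfies $\bz^{(1)}=N\bz$.
\end{lemma}

\begin{proof}
Put $M_0:=\Id_s$ and $M_{j+1}:=MM_j^{(1)}$. The row space of $M_{j+1}$ is contained in that of $M_j^{(1)}$, whose dimension is $\rank M_j$. So the ranks do not increase, and there is a first $k\leq s$ with $\rank M_{k+1}=\rank M_k$. For this $k$ the two row spaces are equal, and Gaussian elimination gives a matrix $N$ with
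\begin{equation}\label{Eq:N}
M_k^{(1)}=NM_{k+1}.
\end{equation}
If $\bz=M\bz^{(1)}$, then $\bz=M_j\bz^{(j)}$ for all $j$ by induction. Therefore
\[
\bz^{(1)}=M_k^{(1)}\bz^{(k+1)}=NM_{k+1}\bz^{(k+1)}=N\bz.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Poles}]
The determinant of $t\Id_d-A_0$ is monic in $t$, so this matrix has an inverse $C$ over $L(t)$. Equation \eqref{Eq:Difference} reads
\[
\bx=CA_1\bx^{(1)}+\cdots+CA_r\bx^{(r)}-CP\ba.
\]
As $\ba^{(1)}=\ba$, we get $\bz=M\bz^{(1)}$ for
\begin{equation}\label{Eq:M}
\bz:=\begin{pmatrix}\bx\\ \bx^{(1)}\\ \vdots\\ \bx^{(r-1)}\\ \ba\end{pmatrix},\quad
M:=\begin{pmatrix}
CA_1&\cdots&CA_{r-1}&CA_r&-CP\\
\Id_d&&&0&0\\
&\ddots&&\vdots&\vdots\\
&&\Id_d&0&0\\
0&\cdots&0&0&\Id_\ell
\end{pmatrix}.
\end{equation}
Here $M$ has size $s=dr+\ell$, contains $r-1$ blocks $\Id_d$, and does not depend on $(\bx,\ba)$. Take $N$ from Lemma~\ref{Lem:Reverse} and set
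\begin{equation}\label{Eq:D}
D:=\sum_v\left\lfloor\frac{\max\{0,-\ord_v(N)\}}{q^{r-1}(q-1)}\right\rfloor\cdot(v).
\end{equation}
We may assume $\bx\neq0$. Applying \eqref{Eq:Valuation} to $\bz^{(1)}=N\bz$ gives
\[
q\ord_v(\bz)\geq\ord_v(N)+\ord_v(\bz)
\]
at every place $v$. Since $\bx^{(r-1)}$ is a block of $\bz$, it follows that
\[
q^{r-1}\ord_v(\bx)\geq\ord_v(\bz)\geq\frac{\ord_v(N)}{q-1}.
\]
As $\ord_v(\bx)$ is an integer, all coefficients of $\bx$ lie in $\cL(D)^d$.
\end{proof}

\subsection{The linear system over \texorpdfstring{$\FF_q[t]$}{Fq[t]}}\label{SS:System}
It remains to write \eqref{Eq:Difference} in coordinates.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $D$ be as in Theorem~\ref{Thm:Poles}. Put $V:=\cL(D)^d$ and $n:=\ell+\dim_{\FF_q}V$, and compute a basis $\be_1,\dots,\be_{n-\ell}$ of $V$. Next compute a basis of a finite dimensional $\FF_q$-space $W\subset L^d$ containing all the vectors $\be_j$, $\phi_t(\be_j)$, and $P_i$. (To do so, write these vectors in a $K$-basis of $L^d$, take a common denominator, and expand the numerators in powers of $\theta$.) Put $m:=\dim_{\FF_q}W$.

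Let $\BB\in\Mat_{m\times n}(\FF_q[t])$ be the matrix, in these bases, of the $\FF_q[t]$-linear map
\[
V[t]\oplus\FF_q[t]^\ell\longrightarrow W[t],\qquad(\bx,\ba)\longmapsto(\phi_t-t)\bx-P\ba.
\]
Its columns are the coordinates of the $\phi_t(\be_j)-t\be_j$, followed by those of the $-P_i$. Hence $\deg_t(\BB)\leq1$. By Theorem~\ref{Thm:Poles}, the kernel of this map consists of all the solutions of \eqref{Eq:Difference}. By Lemma~\ref{Lem:Reduction}, the projection $(\bx,\ba)\mapsto\ba$ carries it isomorphically onto $\cR$. Finally, column reduction over the Euclidean ring $\FF_q[t]$ produces a basis of $\Ker(\BB)$, and hence of $\cR$.
\end{proof}

\section{The algorithm and an example}

The proof amounts to the following procedure, with input $\phi_t$ and $P_1,\dots,P_\ell$.
\begin{enumerate}
\item Form the matrix $M$ of \eqref{Eq:M}.
\item Starting from $M_0=\Id_s$, compute $M_{k+1}=MM_k^{(1)}$ until the rank repeats, and solve \eqref{Eq:N} for $N$.
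\item Compute the divisor $D$ of \eqref{Eq:D} and a basis of $\cL(D)$.
\item Form $\BB$ as in \S\ref{SS:System}. Return the last $\ell$ coordinates of the vectors in a basis of $\Ker(\BB)$.
\end{enumerate}

\subsection{An example with singular leading coefficient}
We run the procedure on the non-abelian $t$-module of Maurischat that is recalled in \cite[\S2.1]{CHN26}.

\begin{example}
Let $q\geq4$, $L=K$, $\ell=1$, and
\[
\phi_t=\begin{pmatrix}\theta+\tau&\tau\\ \theta&\theta\end{pmatrix},\qquad P_1=\begin{pmatrix}1\\0\end{pmatrix}.
\]
Write $u=t-\theta$ and $w=t-\theta^q$. The ranks of $M_0,M_1,M_2$ are $3,2,2$, so $k=1$. The matrix $M$ and a solution of $M^{(1)}=NMM^{(1)}$ are
\[
M=\frac{1}{u^2}\begin{pmatrix}u&u&-u\\ \theta&\theta&-\theta\\0&0&u^2\end{pmatrix},\qquad
N=\frac1t\begin{pmatrix}uw&0&w\\ u\theta^q&0&\theta^q\\0&0&t\end{pmatrix}.
\]
We have $\ord_\infty(N)=-(q+1)$ and $\ord_v(N)=0$ for $v\neq\infty$. Thus $D=(\infty)$, and $\cL(D)$ has basis $1,\theta$. Let $W$ be spanned by $1,\theta,\theta^2,\theta^q$ in the first coordinate and $1,\theta,\theta^2$ in the second. Listing the first coordinate before the second in both $V$ and $W$, we find
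\[
\BB=\begin{pmatrix}
1-t&0&1&0&-1\\
1&-t&0&0&0\\
0&1&0&0&0\\
0&1&0&1&0\\
0&0&-t&0&0\\
1&0&1&-t&0\\
0&1&0&1&0
\end{pmatrix}.
\]
The first five rows force $\Ker(\BB)=0$. So $P_1$ is not a torsion point.
\end{example}

\subsection{The size of the linear system}
The algorithm computes $n$ exactly, but $n$ can also be bounded in advance. Let $\deg(v)$ be the degree over $\FF_q$ of the residue field at $v$, and set
\begin{gather*}
\delta_v:=\max\{0,-\ord_v(A_0),\dots,-\ord_v(A_r),-\ord_v(P)\},\\
H:=\sum_v\delta_v\deg(v).
\end{gather*}

\begin{proposition}
The matrix $N$ can be chosen so that
\[
\deg(D)\leq4d(dr+\ell)q^{(d-1)r}H.
\]
Moreover, $n\leq\ell+d\big(\deg(D)+[L:K]\big)$.
\end{proposition}

\begin{proof}
The last $\ell$ rows of every $M_j$ are $(0\ \ \Id_\ell)$. So all the ranks lie between $\ell$ and $s=dr+\ell$, and $k\leq dr$. Put $g:=\det(t\Id_d-A_0)$. By the adjugate formula for $C$, both $g$ and $gM$ are polynomial in $t$, with $\ord_v\geq-d\delta_v$. Multiplying \eqref{Eq:N} by $gg^{(1)}\cdots g^{(k)}$ turns it into an equation $Y=NX$, where $X$ and $Y$ are matrices over $L[t]$ with $\ord_v\geq-c\delta_v$ and $c:=d(1+q+\cdots+q^k)$.

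Let $f\in L[t]$ be a non-zero minor of $X$ of maximal size. Cramer's rule gives a solution $N$ such that each non-zero entry of $fN$ is a determinant of the same size, formed from entries of $X$ and $Y$. Hence both $f$ and $fN$ have $\ord_v\geq-sc\delta_v$. If $\lambda\in L^\times$ is the leading coefficient of $f$, then
\[
\max\{0,-\ord_v(N)\}\leq sc\delta_v+\ord_v(f)\leq sc\delta_v+\ord_v(\lambda).
\]
Multiply by $\deg(v)$ and sum over $v$. The divisor of $\lambda$ has degree zero, so
\[
\deg(D)\leq\frac{scH}{q^{r-1}(q-1)}\leq\frac{q^2}{(q-1)^2}\,sd\,q^{(d-1)r}H\leq4sd\,q^{(d-1)r}H.
\]
For the second assertion, adding a place $v$ to a divisor raises the dimension of its Riemann--Roch space by at most $\deg(v)$. The constant field $\cL(0)$ has dimension at most $[L:K]$ over $\FF_q$. Therefore $\dim_{\FF_q}\cL(D)\leq\deg(D)+[L:K]$.
\end{proof}

\begin{thebibliography}{CDDM18}

\bibitem[And86]{And86}
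G.~W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem[BP09]{BP09}
G.~B\"ockle and R.~Pink, \emph{Cohomological theory of crystals over function fields}, EMS Tracts in Mathematics 9, European Mathematical Society, 2009.

\bibitem[Che23]{Che23}
Y.-T. Chen, \emph{Linear equations on Drinfeld modules}, arXiv:2011.00434.

\bibitem[CH25]{CH25}
Y.-T. Chen and R.~Harada, \emph{Linear relations among algebraic points on tensor powers of the Carlitz module}, arXiv:2307.14992.

\bibitem[CHN26]{CHN26}
Y.-T. Chen, W.-C. Huang, and C.~Namoijam, \emph{Linear equations on $t$-modules}, arXiv:2606.29688.

\bibitem[CDDM18]{CDDM18}
F.~Chyzak, T.~Dreyfus, P.~Dumas, and M.~Mezzarobba, \emph{Computing solutions of linear Mahler equations}, Math. Comp. \textbf{87} (2018), 2977--3021; arXiv:1612.05518.

\bibitem[Den92]{Den92}
L.~Denis, \emph{G\'eom\'etrie diophantienne sur les modules de Drinfeld}, in: The arithmetic of function fields, de Gruyter, Berlin, 1992, 285--302.

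\bibitem[Hes02]{Hes02}
F.~Hess, \emph{Computing Riemann--Roch spaces in algebraic function fields and related topics}, J. Symbolic Comput. \textbf{33} (2002), 425--445.

\bibitem[Mas88]{Mas88}
D.~W. Masser, \emph{Linear relations on algebraic groups}, in: New advances in transcendence theory (Durham, 1986), Cambridge University Press, 1988, 248--262.

\end{thebibliography}

\end{document}
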